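# Kyle–Back equilibrium with several assets, stochastic liquidity and an arbitrary prior

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the continuous-time Kyle–Back model has exactly one inconspicuous equilibrium, for any number of assets, any square-integrable law of the asset values, and a stochastic noise covariance matrix. We assume moment bounds on the covariance and a Dini condition at the terminal date. For Gaussian values we construct a strong equilibrium for every integrable positive definite covariance process. This removes the "martingale dual condition" assumed by Ekren, Nikitopoulos and Vy. We also show that their condition holds for a large non-commuting class and fails in general.

## 1. Introduction

An insider knows the value $v\in\mathbb R^n$ of $n$ assets and trades until time $T$. Her orders are pooled with noise orders of instantaneous covariance $a_t$. Market makers set the price equal to the conditional expectation of $v$. Does an equilibrium exist when $a$ is random?

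**Known results.** For constant $a$ the answer is yes. This is due to Kyle [Ky] for one Gaussian asset, to Back [Ba] for one non-Gaussian asset, and to Back, Cocquemas, Ekren and Lioui [BCEL] for any $n$ and any square-integrable prior.

For random $a$ and $n=1$, Collin-Dufresne and Fos [CF] treated Gaussian values. Ekren, Mostowski and Žitković [EMZ] treated absolutely continuous priors, under BMO and Hölder conditions on the volatility.

For random $a$ and $n\ge2$, the best result I know is that of Ekren, Nikitopoulos and Vy [ENV]. It concerns Gaussian values and assumes a *martingale dual condition* (MDC). They verify MDC in scalar and common-eigenbasis cases. For bounded, uniformly elliptic $a$ they obtain a local martingale dual optimizer. They reduce the general verification of MDC to a coupled matrix FBSDE, which they leave open.

**New results.** Theorem 1 gives existence and uniqueness for all $n$ and all square-integrable priors, with no commutativity, Markov or smallness assumption. Theorem 2 settles the Gaussian existence problem under the standing assumptions on the data in [ENV].

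**A related model.** Roch [Ro] studied a linear price impact with a random coefficient. By integration by parts, he showed that a trader's exposure to liquidity is a quadratic position in the liquidity process. A submartingale property of that process then rules out profits from timing it. In Kyle's model the corresponding property, that market depth is a martingale, is due to [CF]. The optimality check in Section 7 uses a matrix analogue of Roch's identity.

**The idea.** For a non-Gaussian prior there is no linear impact coefficient, and we replace depth by the Hessian of the insider's continuation value. This Hessian is again a martingale with respect to liquidity news. Concavity of $\log\det$ then bounds the information in the order flow, and the bound turns an optimal transport plan into a trading strategy.

The transport viewpoint comes from [BCEL], and its causal version is proposed heuristically in [ENV]. Our use of determinants follows McCann [Mc] and Agueh and Carlier [AC].

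## 2. Model and results

Public news is a point $\omega$ of a Polish probability space $(\Omega^0,\mathbb P)$ with a right-continuous filtration $(\mathcal G_t)$. The process $a$ is $\mathcal G$-predictable, symmetric and positive definite, and $E\int_0^T|a_t|dt<\infty$. Put $\sigma=a^{1/2}$. The prior $\nu$ is a probability on $\mathbb R^n$ with finite second moment. Matrix norms are Frobenius norms.

### The general model

We use the weak formulation, as in [QZ], but do not bound trading rates. Let
$$\Omega=\mathbb R^n\times\Omega^0\times C([0,T);\mathbb R^n),$$
with coordinates $(v,\omega,\beta)$. Let $\mu$ be the product of $\mathbb P$ and Wiener measure, and let $R=\nu\otimes\mu$. The order flow is $Y=\int\sigma\,d\beta$. Since $\sigma$ is public and invertible, observing $Y$ amounts to observing $\beta$.

The filtrations of the market makers and the insider are
$$\mathcal F_t=\mathcal G_t\vee\sigma(\beta_s:s\le t),\qquad \mathcal H_t=\mathcal F_t\vee\sigma(v).$$
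We write $\tilde{\mathcal F}_t$ and $\tilde{\mathcal H}_t$ for their enlargements by all of $\omega$.

A **strategy** is an $\mathcal H$-predictable process $\theta$ together with a probability $Q$ on $\Omega$ under which:

- $(v,\omega)$ has law $\nu\otimes\mathbb P$;
- $\int_0^t|\theta|^2ds<\infty$ for every $t<T$;
- $B=\beta-\int\theta\,dt$ is an $\tilde{\mathcal H}$-Brownian motion.

Thus $v,\omega,B$ are independent and $Y=X+Z$. Here $X=\int\sigma\theta\,dt$ is the insider's position and $Z=\int\sigma\,dB$ is the noise. The strategy is **inconspicuous** if $(\omega,\beta)$ has law $\mu$ under $Q$, so that the order flow looks like pure noise.

A **pricing rule** is a continuous $\mathcal F$-adapted process $P$ on $\Omega$. The insider's gains are $\Pi_t=\int_0^t(v-P)\cdot dX$. As in [EMZ, ENV], a strategy is **admissible** if $\Pi$ is bounded below by an integrable random variable. Its payoff is $E_Q[\liminf_{t\uparrow T}\Pi_t]$.

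An **equilibrium** consists of a pricing rule $P$ and an admissible strategy $Q$ of maximal payoff against $P$, with $P_t=E_Q[v\mid\mathcal F_t]$.

Define
$$m(\delta)=\sup\{\|a_s-a_t\|_{L^2}: (T-\delta)^+\le s,t\le T\}.$$

**Theorem 1.** *Assume*
$$\sup_tE\big(|a_t|^2+|a_t^{-1}|^2\big)<\infty,\qquad \int_0^T\frac{m(\delta)}{\delta}\,d\delta<\infty. \tag{1}$$
*Then there is exactly one inconspicuous equilibrium. In it:*

1. *$P_t\to v$ almost surely as $t\uparrow T$.*
2. *$dP=\Lambda\,dY$, with $\Lambda$ symmetric and positive semidefinite.*
3. *$X$ has integrable total variation on $[0,T]$, and for a constant $C$ independent of $\nu$,*
$$E_Q\int_0^t|\theta_s|^2ds\le n\log\frac{T}{T-t}+C. \tag{2}$$

Condition (1) asks for no time regularity away from $T$. It covers finite-state Markov regime switching. It also covers $a=e^\Xi$ for a symmetric matrix Itô process $\Xi$ with bounded coefficients and deterministic initial value. The coefficient $n$ in (2) is sharp: for constant $a$ and a nondegenerate Gaussian prior, equality holds with $C=0$.

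### The Gaussian model

Let $\mathcal G$ be generated by a Brownian motion $W$, and let $\nu=N(p,\Sigma_0)$ with $\Sigma_0>0$. Here we use the **strong formulation**. Fix independent $v,W,B$. The insider may choose any continuous semimartingale $X$ on $[0,T)$ in their filtration, with $X_0=0$. Her gains are
$$\Pi_t=\int_0^t(v-P)\cdot dX-\sum_i[X^i,P^i]_t.$$
Admissibility, payoff and equilibrium are defined as before.

MDC [ENV, §3] concerns the functional
$$\tfrac12\operatorname{tr}(\Sigma_0M_0)+\tfrac12E\int_0^T\operatorname{tr}(a_tM_t^{-1})\,dt \tag{3}$$
on positive definite $\mathcal G$-martingales on the closed interval $[0,T]$. It requires a minimizer that stays positive definite when small multiples of any bounded symmetric martingale are added.

**Theorem 2.** *In the Gaussian model, assume only that $a>0$ and $E\int_0^T|a_t|dt<\infty$.*

(a) *There is a continuous positive definite $\mathcal G$-local martingale $M$ on $[0,T)$ such that, with $\Lambda=M^{-1}$,*
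$$\Sigma_t:=\Sigma_0-\int_0^t\Lambda a\Lambda\,ds>0\qquad(t<T),$$
*and the following pricing rule and strategy form an equilibrium:*
$$P=p+\int\Lambda\,dY+[\Lambda,Y],\qquad dX=a\Lambda\Sigma^{-1}(v-P)\,dt. \tag{4}$$

(b) *If $\sup_tE(|a_t|+|a_t^{-1}|)<\infty$, then $\Sigma_T=0$, $P_T=v$, and $X$ has integrable total variation on $[0,T]$.*

(c) *Suppose that $a$ and $a^{-1}$ are bounded. Suppose also that $E[|a_s-a_t|\mid\mathcal G_t]\le\rho(T-t)$ for $t\le s\le T$, where $\rho$ is deterministic and $\int_0^T\rho(\delta)\delta^{-1}d\delta<\infty$. Then $M$ and $M^{-1}$ are bounded, and MDC holds.*

(d) *MDC can fail when $n=1$ and $a$ takes only the values $1$ and $2$.*

In (4), $[\Lambda,Y]^i=\sum_j[\Lambda^{ij},Y^j]$. This is the bracket in Roch's impact formula, and a scalar version appears in [EMZ]. It vanishes when $X$ has finite variation.

## 3. Causal plans

Call a probability $Q$ on $\Omega$ **causal** if $(v,\omega)$ has law $\nu\otimes\mathbb P$ and $E_Q[f\mid\omega]$ is $\mathcal G_t$-measurable for every bounded $\mathcal H_t$-measurable $f$ and every $t<T$. It suffices to test functions of $(v,\beta|_{[0,t]})$.

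A **plan** is a causal $Q$ under which $(\omega,\beta)$ has law $\mu$. Its value and its price are
$$V(Q)=E_Q[v\cdot Y_T],\qquad P^Q_t=E_Q[v\mid\tilde{\mathcal F}_t].$$

Causality says that, for bounded $\xi(\omega)$ and $f$ as above,
$$E_Q[\xi f]=E_Q\big[E[\xi\mid\mathcal G_t]\,f\big]. \tag{5}$$
Hence $P^Q_t$ is $\mathcal F_t$-measurable. By Brownian martingale representation in $\tilde{\mathcal F}$, the process $P^Q$ is a continuous square-integrable $\mu$-martingale of the form $P_0^Q+\int K\,d\beta$. The integrand $K$ is the density of $[P^Q,\beta]$, so it can be taken $\mathcal F$-predictable.

Let $\operatorname{Ent}_t(Q)$ be the relative entropy of $Q$ with respect to $R$ on $\tilde{\mathcal H}_t$. For a plan, it equals the conditional mutual information $I(v;\beta|_{[0,t]}\mid\omega)$.

**Lemma 3.** *A probability $Q$ is the law of a strategy if and only if it is causal and $Q\ll R$ on $\tilde{\mathcal H}_t$ for every $t<T$. In that case $2\operatorname{Ent}_t(Q)=E_Q\int_0^t|\theta|^2ds$.*

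*Proof.* Given a strategy, put
$$\tau_k=\inf\Big\{t:\int_0^t|\theta|^2ds\ge k\Big\}\wedge(T-T/k). \tag{6}$$
By Girsanov's theorem, $Q$ agrees up to $\tau_k$ with $\mathcal E(\int\theta\cdot d\beta)_{\tau_k}R$. Letting $k\to\infty$, we find that $Q$ has density
$$\mathbf 1_{\{\int_0^t|\theta|^2ds<\infty\}}\,\mathcal E\Big(\int\theta\cdot d\beta\Big)_t$$
on $\tilde{\mathcal H}_t$. This density is $\mathcal H_t$-measurable, which gives causality.

Conversely, (5) shows that the density process $L$ on $\tilde{\mathcal H}$ is $\mathcal H$-adapted, and $L_0=1$. Martingale representation gives $L=1+\int\zeta\cdot d\beta$. As above, $\zeta$ can be taken $\mathcal H$-predictable. Girsanov's theorem applies with $\theta=(\zeta/L)\mathbf 1_{\{L>0\}}$.

The last assertion is Föllmer's entropy formula [Fö], applied conditionally on $(v,\omega)$. ∎

**Lemma 4.** *Let $P$ be a pricing rule with $\sup_t|P_t|\in L^2(\mu)$. Every inconspicuous strategy $Q$ is admissible against $P$ and has payoff $V(Q)$.*

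*Proof.* We have
$$\Pi_t=v\cdot Y_t-\int_0^tP\cdot dY-\int_0^t(v-P)\cdot\sigma\,dB.$$
The first integral is an $\tilde{\mathcal F}$-local martingale and the second is an $\tilde{\mathcal H}$-local martingale. By the Burkholder–Davis–Gundy and Cauchy–Schwarz inequalities, all three terms have integrable suprema and converge at $T$. The two integrals therefore have mean zero. ∎

## 4. The price of an optimal plan deters deviations

In this section assume $\sup_tE|\sigma_t|^4<\infty$. Let $P$ be the price of a plan. For $\mathcal H$-predictable $\theta$ with $\int_0^T|\theta|^2dt$ bounded, the payoff against $P$ is
$$\Gamma(\theta)=E_R\Big[\mathcal E\Big(\int\theta\cdot d\beta\Big)_T\int_0^T(v-P)\cdot\sigma\theta\,dt\Big].$$

On each set $\{\theta:\int_0^T|\theta|^2dt\le k\}$, the map $\Gamma$ is continuous in the norm of $L^2(dt\otimes R)$. Indeed, along a convergent sequence both factors converge in probability. The exponentials are bounded in every $L^q$, $q<\infty$. The gains are dominated by
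$$\sqrt k\,\sup_t|v-P_t|\Big(\int_0^T|\sigma|^2dt\Big)^{1/2}\in L^{4/3}(R).$$

**Lemma 5.** *Suppose that $Q$ maximizes $V$ over all plans, and let $P=P^Q$. Then $\Gamma(\theta)\le V(Q)$ for every bounded $\mathcal H$-predictable $\theta$.*

*Proof.* Let $|\theta|\le b$, $L=\mathcal E(\int\theta\cdot d\beta)$ and $Q^\theta=L_TR$. Integrate out $v$:
$$D_t=\int L_t\,d\nu,\qquad h_t=\int L_t\theta_t\,d\nu.$$
Then $h$ is $\mathcal F$-predictable, $|h|\le bD$, and $\sup_tD_t$ has all moments. The stochastic Fubini theorem gives $D=1+\int h\cdot d\beta$. Since $E_{Q^\theta}[v\cdot Z_T]=0$,
$$\Gamma(\theta)=E_{Q^\theta}[v\cdot Y_T]-E_\mu\int_0^TP\cdot\sigma h\,dt. \tag{7}$$

The mixture $Q^\varepsilon=(1-\varepsilon)Q+\varepsilon Q^\theta$ is causal. Its $(\omega,\beta)$-marginal has density process $1-\varepsilon+\varepsilon D$ with respect to $\mu$. Put
$$u^\varepsilon=\frac{h}{1-\varepsilon+\varepsilon D},\qquad \beta^\varepsilon=\beta-\varepsilon\int u^\varepsilon dt.$$
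By Girsanov's theorem, $\beta^\varepsilon$ is an $\tilde{\mathcal F}$-Brownian motion under $Q^\varepsilon$. It is also $\mathcal F$-adapted. So the law of $(v,\omega,\beta^\varepsilon)$ under $Q^\varepsilon$ is a plan, and
$$V(Q)\ge(1-\varepsilon)V(Q)+\varepsilon E_{Q^\theta}[v\cdot Y_T]-\varepsilon E_{Q^\varepsilon}\int_0^Tv\cdot\sigma u^\varepsilon dt.$$
Rearranging gives
$$E_{Q^\theta}[v\cdot Y_T]-V(Q)\le E_Q\int_0^Tv\cdot\sigma(1-\varepsilon)u^\varepsilon dt+E_{Q^\theta}\int_0^Tv\cdot\sigma\,\varepsilon u^\varepsilon dt.$$
We have $|(1-\varepsilon)u^\varepsilon|\le bD$ and $|\varepsilon u^\varepsilon|\le b$. By dominated convergence, as $\varepsilon\downarrow0$ the right side tends to
$$E_Q\int_0^T v\cdot\sigma h\,dt=E_\mu\int_0^T P\cdot\sigma h\,dt.$$
Now use (7). ∎

An optimal plan could be singular with respect to $R$ before time $T$. In that case no trading rate would produce it. The next section provides the estimate that overcomes this.

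## 5. The depth martingale and the information bound

Fix finite $\sigma$-fields $\mathcal A_0\subset\dots\subset\mathcal A_{N-1}$ on $\Omega^0$, and symmetric positive definite $\mathcal A_k$-measurable matrices $s_k$. Null atoms are ignored. A **discrete plan** is a law of $(v,\omega,g_0,\dots,g_{N-1})$, with $\omega\sim\mathbb P$, such that:

- (D1) given $\omega$, $v$ has law $\nu$;
- (D2) given $\omega$, the $g_k$ are independent standard Gaussian vectors in $\mathbb R^n$;
- (D3) for each $k$, the conditional law of $(v,g_0,\dots,g_k)$ given $\omega$ is $\mathcal A_k$-measurable.

Write $g_{<k}=(g_0,\dots,g_{k-1})$, and put
$$S_k=\sum_{l\ge k}s_lg_l,\qquad A_k=E\Big[\sum_{l\ge k}s_l^2\,\Big|\,\mathcal A_k\Big],\qquad I_k=I(v;g_{<k}\mid\omega).$$

**Proposition 6.** *Some discrete plan maximizing $E[v\cdot S_0]$ satisfies, for all $0\le k\le N-1$,*
$$2I_k\le E\Big[\log\det A_0-\log\det A_{N-1}-\sum_{l=k}^{N-2}\operatorname{tr}(s_l^2A_l^{-1})\Big]. \tag{8}$$

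We use three standard facts; see [Vi, Chapters 2 and 4], [Mc] and [AGS, §5.5]. Let $\pi,\pi'$ be laws on $\mathbb R^n$ with finite second moments, and let $\pi$ have a density $f$.

- **(T1)** The coupling of $\pi$ and $\pi'$ that maximizes $E[x\cdot y]$ is unique. It has the form $y=\nabla J(x)$ with $J$ convex.
- **(T2)** At almost every interior point of the domain of $J$, the map $\nabla J$ is differentiable relative to the set where it is defined. Its derivative $D^2J$ is symmetric and positive semidefinite.
- **(T3)** For every probability density $\varphi$, we have $\int\varphi(\nabla J)\det D^2J\,dx\le1$. If $\pi'$ has a density $f'$, then $f=f'(\nabla J)\det D^2J$ holds $\pi$-almost everywhere.

*Proof of Proposition 6.* We first change the marginals. Assume that $\nu$ has a bounded, compactly supported density $f$. For $k\le N-2$, give $g_k$ the law $\kappa$ of $E[g\mid\mathcal P]$. Here $g$ is standard Gaussian, and $\mathcal P$ is the product of $n$ copies of a finite partition of $\mathbb R$. Keep $g_{N-1}$ Gaussian.

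The law $\kappa$ is finitely supported and centered, with covariance $cI$ for some $c\le1$. By Jensen's inequality,
$$\int e^{\lambda\cdot x}\kappa(dx)\le e^{|\lambda|^2/2}. \tag{9}$$

A maximizer exists by weak compactness. Fix one, and put
$$\mathcal B_k=\mathcal A_k\vee\sigma(g_{<k}),\qquad \mathcal C_k=\mathcal B_k\vee\sigma(v),\qquad r_k=E[S_k\mid\mathcal C_k,g_k].$$
Thus $r_k$ is the insider's forecast of the remaining order flow. Each $\mathcal B_k$ is finite, so on each of its atoms $v$ has a bounded, compactly supported conditional density. By (D2) and Jensen's inequality,
$$E[r_kr_k^\top\mid\mathcal B_k]\le A_k,\qquad E[r_kg_k^\top\mid\mathcal B_k]=c\,s_k, \tag{10}$$
where the second identity is for $k\le N-2$.

**Step 1. On each atom $F$ of $\mathcal B_k$, we have $r_k=\nabla J_F(v)$ for a convex function $J_F$.**

Take the coupling of the conditional laws of $v$ and $r_k$ on $F$ that maximizes the expected inner product. On $F$, draw $v'$ given $r_k$ according to this coupling, using independent randomness. Off $F$, put $v'=v$.

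Replacing $v$ by $v'$ gives another discrete plan. Indeed, by (D3) the conditional law of $(v,g_k)$ given $(\omega,g_{<k})$ is constant on $F$. Hence $(v',\omega,g_{<k})$ has the same law as $(v,\omega,g_{<k})$. This gives (D1), and (D3) for indices below $k$. For the other indices, (D3) holds because the kernel producing $v'$ depends only on $(v,g_0,\dots,g_k)$ and the atom of $\mathcal A_k$. Condition (D2) is unaffected.

The objective changes by $E[\mathbf 1_F(v'-v)\cdot r_k]$, which cannot be positive. So $(v,r_k)$ is already an optimal coupling on $F$, and (T1) applies.

In particular $r_k$ is $\mathcal C_k$-measurable. Define the **depth** by $M_k=D^2J_F(v)$ on $F$.

**Step 2. Depth is a martingale: $M_k=E[M_{k+1}\mid\mathcal C_k,g_k]$ for $k\le N-2$.**

The tower property gives $r_k=s_kg_k+E[r_{k+1}\mid\mathcal C_k,g_k]$. Fix an atom $F$ of $\mathcal B_k$ and a value $y$ of $g_k$ of positive conditional probability. The next piece of news splits $F\cap\{g_k=y\}$ into atoms $F_w$ of $\mathcal B_{k+1}$. By (D3), their conditional probabilities $p_w$ do not depend on $v$, and $v$ has the same conditional law on each of them. Therefore
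$$\nabla J_F(x)=s_ky+\sum_wp_w\nabla J_{F_w}(x)$$
for almost every $x$ under this absolutely continuous law.

Almost every such $x$ is a Lebesgue density point of the set where the identity holds, and (T2) applies there to all the functions involved. Differentiating gives $D^2J_F(x)=\sum_wp_wD^2J_{F_w}(x)$, as claimed.

**Step 3. An upper bound on the total information.**

Let $f_{N-1}$ be the conditional density of $v$ given $\mathcal B_{N-1}$. Given this $\sigma$-field, $r_{N-1}=s_{N-1}g_{N-1}$ has law $N(0,A_{N-1})$. By the equality in (T3), $\log\det M_{N-1}$ is integrable and
$$E\log\det M_{N-1}=E\log f_{N-1}(v)+\tfrac12E\log\det(2\pi eA_{N-1}).$$
By Step 2, concavity of $\log\det$ and backward induction, each $\log\det M_k$ has an integrable negative part, and
$$E\log\det M_{N-1}\le E\log\det M_0.$$
Let $\varphi$ be the density of $N(0,A_0)$. The inequality in (T3) gives $E[\varphi(r_0)\det M_0/f(v)]\le1$. By Jensen's inequality and (10),
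$$E\log\det M_0\le E\log f(v)+\tfrac12E\log\det(2\pi eA_0).$$
Since $I_{N-1}=E\log(f_{N-1}(v)/f(v))$, these three relations give
$$2I_{N-1}\le E[\log\det A_0-\log\det A_{N-1}]. \tag{11}$$

**Step 4. A lower bound on the information released at each step.**

Let $l\le N-2$. By the chain rule, $I_{l+1}-I_l$ is the expected relative entropy of $\operatorname{Law}(g_l\mid v,\omega,g_{<l})$ with respect to $\kappa$. The entropy inequality and (9) give
$$I_{l+1}-I_l\ge E\big[\lambda\cdot g_l-\tfrac12|\lambda|^2\big]$$
for every square-integrable $\mathcal C_l$-measurable $\lambda$. By Step 1 we may take $\lambda=c\,s_lA_l^{-1}r_l$. Then (10) yields
$$2(I_{l+1}-I_l)\ge c^2E\operatorname{tr}(s_l^2A_l^{-1}).$$
Subtract these inequalities, for $l=k,\dots,N-2$, from (11). This gives (8) with a factor $c^2$ in front of the sum.

**Step 5. The original marginals.**

Approximate $\nu$ and the Gaussian law, in the quadratic Wasserstein distance, by marginals of the kind used above. Then $c\to1$.

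A discrete plan for either set of marginals can be converted into one for the other. To do so, pass $v$ and each $g_k$ through independent kernels given by optimal Wasserstein couplings. By Cauchy–Schwarz, the change in the objective tends to zero uniformly over plans. So the optimal values converge.

A weak limit point of the maximizers satisfies (D1)–(D3). It is a maximizer, because the second moments of the marginals converge. Mutual information is weakly lower semicontinuous, so this limit satisfies (8). ∎

## 6. Proof of Theorem 1

### Finite models

Let $N=2^j$, $\Delta=T/N$ and $t_k=k\Delta$. Put
$$\tilde a_k=E\Big[\Delta^{-1}\int_{t_k}^{t_{k+1}}a_s\,ds\,\Big|\,\mathcal G_{t_k}\Big].$$
Choose finite $\sigma$-fields $\mathcal A^j_k\subset\mathcal G_{t_k}$, increasing in $k$. Set $\mathcal G^j_t=\mathcal A_k^j$ on $[t_k,t_{k+1})$, and $\alpha_k=E[\tilde a_k\mid\mathcal A^j_k]$. Since $L^2(\mathbb P)$ is separable, we can arrange that:

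- $\|\alpha_k-\tilde a_k\|_2\le\Delta$;
- $\mathcal G^j_t$ increases with $j$;
- for dyadic $t$, the fields $\mathcal G_t^j$ generate $\mathcal G_t$ up to null sets.

Let $a^j=\alpha_k$ on $(t_k,t_{k+1}]$, and $\sigma^j=(a^j)^{1/2}$. Martingale convergence on the predictable $\sigma$-field gives $a^j\to a$ in $L^2(dt\otimes\mathbb P)$. The matrix square root is $\frac12$-Hölder, so $\sigma^j\to\sigma$ in $L^4(dt\otimes\mathbb P)$.

Apply Proposition 6 with $s_k^2=\Delta\alpha_k$. Set $\beta_{t_{k+1}}-\beta_{t_k}=\sqrt\Delta\,g_k$, and interpolate with independent Brownian bridges. This gives a plan $Q^j$ for the model $(\mathcal G^j,\sigma^j)$. Conversely, by continuity of paths, the normalized increments of any plan for that model form a discrete plan. So $Q^j$ is an optimal plan for that model, and $\operatorname{Ent}_{t_k}(Q^j)=I_k$.

Write $A_k=(N-k)\Delta\bar\alpha_k$. In what follows, $C$ does not depend on $j$, $k$ or $\nu$. The function $x\mapsto\operatorname{tr}x^{-1}$ is convex on positive definite matrices. Hence (1) bounds the $L^2$ norms of $\alpha_k$, $\bar\alpha_k$ and their inverses by $C$. In particular,
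$$E[\log\det A_0-\log\det A_{N-1}]\le n\log N+C.$$
We have $\|\alpha_k-a_{t_k}\|_2\le m(T-t_k)+\Delta$, and so $\|\alpha_k-\bar\alpha_k\|_2\le3m(T-t_k)+2\Delta$. Therefore
$$E\operatorname{tr}(s_k^2A_k^{-1})=\frac{E\operatorname{tr}(\alpha_k\bar\alpha_k^{-1})}{N-k}\ge\frac{n-C\big(m(T-t_k)+\Delta\big)}{N-k}.$$
Since $m$ is nondecreasing, the errors have a bounded sum:
$$\sum_{i=2}^N\frac{m(i\Delta)+\Delta}{i}\le2\int_0^{2T}\frac{m(\delta)}\delta\,d\delta+T.$$
Also $\sum_{i=2}^{N-k}1/i\ge\log(N-k)-1$. Inserting these estimates in (8) gives
$$2\operatorname{Ent}_{t_k}(Q^j)\le n\log\frac{N}{N-k}+C=n\log\frac T{T-t_k}+C. \tag{12}$$

### Existence

Each $Q^j$ has marginals $\nu$ and $\mu$, so a subsequence converges weakly to some $Q$. The marginals are fixed, and bounded continuous functions are dense in $L^2$. Hence
$$E_{Q^j}[\phi(v)\xi(\omega,\beta)]\to E_Q[\phi(v)\xi(\omega,\beta)]\qquad\big(\phi\in L^2(\nu),\ \xi\in L^2(\mu)\big). \tag{13}$$

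Each $Q^j$ is causal for $\mathcal G$, because $\mathcal G^j_t\subset\mathcal G_t$. By (5), (13) and a monotone class argument, $Q$ is a plan. By lower semicontinuity, $Q$ satisfies the bound (12) at dyadic times. By monotonicity of $\operatorname{Ent}_t$ it satisfies the bound at all $t<T$. Lemma 3 now shows that $Q$ is an inconspicuous strategy and that (2) holds.

Put $P=P^Q$. Then $P_t=E_Q[v\mid\mathcal F_t]$, and by Lemma 4 the strategy $Q$ is admissible with payoff $V(Q)$. It remains to show that no admissible strategy earns more.

By (13), $P^{Q^j}\to P$ weakly in $L^2(dt\otimes\mu)$. Also $\int_0^T\sigma^jd\beta\to Y_T$ in $L^2(\mu)$, so the optimal values $V^j$ of the finite models tend to $V(Q)$.

Let $\vartheta$ be bounded and predictable for the insider's filtration in the $i$-th finite model. Put $L=\mathcal E(\int\vartheta\cdot d\beta)_T$. For $j\ge i$, Lemma 5 in the $j$-th model gives
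$$E_R\int_0^T(v-P_t^{Q^j})\cdot L\sigma^j_t\vartheta_t\,dt\le V^j.$$
Since $L\sigma^j\vartheta\to L\sigma\vartheta$ strongly in $L^2(dt\otimes R)$, we obtain $\Gamma(\vartheta)\le V(Q)$.

The insider's predictable $\sigma$-fields in the finite models increase to the $\mathcal H$-predictable $\sigma$-field, up to null sets. By continuity of $\Gamma$, the inequality extends to all bounded $\mathcal H$-predictable $\vartheta$. By truncation, it extends to all $\vartheta$ with $\int_0^T|\vartheta|^2dt$ bounded.

Finally, let $(\vartheta,Q')$ be any admissible strategy, with stopping times $\tau_k$ as in (6). Then
$$E_{Q'}\Pi_{\tau_k}=\Gamma(\vartheta\mathbf 1_{[0,\tau_k]})\le V(Q),$$
and $\tau_k\uparrow T$ almost surely under $Q'$. By Fatou's lemma, the payoff of $Q'$ is at most $V(Q)$. So $(P,Q)$ is an equilibrium.

For the total variation, split $[0,T)$ at the times $T(1-2^{-i})$. Cauchy–Schwarz and (2) give
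$$E_Q\int_0^T|\sigma\theta|\,dt\le C\sum_{i\ge0}2^{-i/2}(i+1)^{1/2}<\infty. \tag{14}$$

### Full revelation and uniqueness

Call an inconspicuous strategy *maximal* if it maximizes $V$ among inconspicuous strategies. By Lemma 4, the strategy in every inconspicuous equilibrium is maximal.

**Lemma 7.** *If $Q$ is maximal, then $v=P^Q_T$ almost surely under $Q$.*

*Proof.* Fix a coordinate $i$ and let $u(v)=\pi^{-1}\arctan v_i$. For $t<T$, put $\delta=T-t$ and
$$\bar u_t=E_Q[u(v)\mid\tilde{\mathcal F}_t],\qquad c_t=E_Q[v\,(u(v)-\bar u_t)\mid\tilde{\mathcal F}_t].$$
Both are $\mathcal F_t$-measurable. Choose an $\mathcal F_t$-measurable unit vector $\eta$ with $\eta\cdot\sigma_tc_t=|\sigma_tc_t|$. Let $L_t$ be the density of $Q$ on $\tilde{\mathcal H}_t$, and define
$$\frac{dQ'}{dR}=L_t\Big(1+(u(v)-\bar u_t)\operatorname{sgn}\big(\eta\cdot(\beta_T-\beta_t)\big)\Big).$$
This density is nonnegative, its integral against $\nu(dv)$ is $1$, and its density process is $\mathcal H$-adapted. So $Q'$ is an inconspicuous strategy that agrees with $Q$ up to time $t$.

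Since $m(\delta)\to0$, we have $\|\int_t^T(\sigma_s-\sigma_t)\,d\beta_s\|_{L^2(\mu)}=o(\sqrt\delta)$. Hence
$$E_{Q'}[v\cdot(Y_T-Y_t)]=\sqrt{2\delta/\pi}\;E|\sigma_tc_t|+o(\sqrt\delta).$$
On the other hand,
$$E_Q[v\cdot(Y_T-Y_t)]=E_\mu[(P^Q_T-P^Q_t)\cdot(Y_T-Y_t)]=o(\sqrt\delta).$$
Maximality forces $E|\sigma_tc_t|\to0$. The matrices $\sigma_t^{-1}$ are bounded in probability, so $c_t\to0$ in probability.

By martingale convergence, $\operatorname{Cov}_Q(v_i,u(v)\mid\omega,\beta)=0$. Since $\arctan$ is strictly increasing, $v_i$ is almost surely a function of $(\omega,\beta)$. ∎

This proves assertion 1. Now suppose that $Q$ and $Q'$ are both maximal. By Lemma 3, $\frac12(Q+Q')$ is an inconspicuous strategy, and it is maximal too. By Lemma 7 it is carried by the graph of a function of $(\omega,\beta)$. Both $Q$ and $Q'$ are carried by this graph and have marginal $\mu$. Hence $Q=Q'$, and the prices agree as well.

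### Symmetry of the price impact

Write $dP=K\,d\beta$. Let $O$ be an $\mathcal F$-predictable process of orthogonal matrices. The adapted map $\beta\mapsto\int O\,d\beta$ preserves $R$. By Lemma 3 it sends $Q$ to an inconspicuous strategy, whose value is $E\int_0^T\operatorname{tr}(\sigma KO^\top)dt$.

This value is maximized by $O=I$. Polar decomposition then shows that $\sigma K$ is symmetric and positive semidefinite almost everywhere. The same holds for $\Lambda=K\sigma^{-1}=\sigma^{-1}(\sigma K)\sigma^{-1}$. Theorem 1 is proved. ∎

## 7. Proof of Theorem 2

### Construction of the depth

We use a form of the primal problem of [ENV]: maximize $E\int_0^T\operatorname{tr}(\sigma K)\,dt$ over $\mathcal G$-predictable matrix processes $K$ with
$$\int_0^TKK^\top dt\le\Sigma_0\quad\text{a.s.}$$
The feasible set is closed, bounded and convex in $L^2(dt\otimes\mathbb P)$. So there is a maximizer $K$. Let $V_*$ be its value, and put $c=KK^\top$.

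Multiplying $K$ on the right by an orthogonal matrix preserves feasibility. Polar decomposition therefore gives $\sigma K=(\sigma c\sigma)^{1/2}$.

Let $c^\varepsilon=(1-\varepsilon)c+\varepsilon\Sigma_0/T$. The process $\sigma^{-1}(\sigma c^\varepsilon\sigma)^{1/2}$ is feasible. Let $b>0$ be the smallest eigenvalue of $\sigma\Sigma_0\sigma/T$. Comparing eigenvalues gives
$$\operatorname{tr}(\sigma c^\varepsilon\sigma)^{1/2}\ge\sqrt{1-\varepsilon}\,\operatorname{tr}(\sigma c\sigma)^{1/2}+\sqrt{\varepsilon b}\,\mathbf 1_{\{\det c=0\}}.$$
Letting $\varepsilon\downarrow0$, optimality forces $c>0$ almost everywhere. Thus $\Lambda:=K\sigma^{-1}$ is symmetric and positive definite, and $\Sigma_t:=\Sigma_0-\int_0^tc\,ds$ is positive definite for $t<T$.

Let $H$ be a bounded predictable matrix process such that $\int_0^T(|H||K|+|H|^2)|\Sigma^{-1}|\,dt$ is bounded. Solve
$$\dot U=-U\big(\varepsilon HK^\top+\tfrac12\varepsilon^2HH^\top\big)\Sigma^{-1},\qquad U_0=I,$$
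and put $K^\varepsilon=U(K+\varepsilon H)$. Then
$$\frac d{dt}(U\Sigma U^\top)=-K^\varepsilon(K^\varepsilon)^\top.$$
Since $U\Sigma U^\top\ge0$, the process $K^\varepsilon$ is feasible for both signs of $\varepsilon$. Moreover, $U_t=I-\varepsilon\int_0^tHK^\top\Sigma^{-1}ds+O(\varepsilon^2)$ uniformly. The first-order condition at $\varepsilon=0$ is
$$E\int_0^T\operatorname{tr}\big(H(\sigma-K^\top\Sigma^{-1}G)\big)dt=0,\qquad G_t:=E\Big[\int_t^TK\sigma\,ds\,\Big|\,\mathcal G_t\Big].$$
We may take for $H$ any bounded predictable process divided by $(1+|K|)(1+|\Sigma^{-1}|)$. Hence $\sigma=\sigma\Lambda\Sigma^{-1}G$ almost everywhere. So the continuous process $M:=\Sigma^{-1}G$ equals $\Lambda^{-1}$ almost everywhere.

The process $\mathcal N=G+\int\Lambda a\,dt$ is a martingale, and
$$dM=\Sigma^{-1}\Lambda a\Lambda M\,dt-\Sigma^{-1}\Lambda a\,dt+\Sigma^{-1}d\mathcal N=\Sigma^{-1}d\mathcal N.$$
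Thus $M$ is a positive semidefinite local martingale on $[0,T)$, and hence a supermartingale in the matrix order. It follows that $(\det M)^{1/n}$ is a nonnegative continuous supermartingale. It is positive at almost every time, so it never vanishes before $T$. From now on we use the continuous version $\Lambda=M^{-1}$.

### Part (a)

**Rational pricing.** Put $e=v-P$. Under (4) the bracket vanishes, and
$$de=-c\Sigma^{-1}e\,dt-K\,dB.$$
This linear equation has a unique strong solution on $[0,T)$. Put $\theta=K^\top\Sigma^{-1}e$ and $\beta=B+\int\theta\,dt$. Then $dY=\sigma\,d\beta$ and $dP=K\,d\beta$.

Given $W$, the pair $(e,\beta)$ is a centered Gaussian process. The covariance $\Psi_t$ of $e_t$ solves
$$\dot\Psi=-c\Sigma^{-1}\Psi-\Psi\Sigma^{-1}c+c,\qquad\Psi_0=\Sigma_0,$$
so $\Psi=\Sigma$. It follows that $\operatorname{Cov}(e_t,\beta_t\mid W)$ solves $\dot\Phi=-c\Sigma^{-1}\Phi$ with $\Phi_0=0$, so it vanishes. For fixed $s$, the covariance $\operatorname{Cov}(e_t,\beta_s\mid W)$ solves the same equation for $t\ge s$, so it vanishes too.

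Hence $e_t$ is conditionally independent of $\beta|_{[0,t]}$ given $W$. This gives $P_t=E[v\mid\mathcal F_t]$. By Lévy's theorem, it also shows that $\beta$ is a Brownian motion independent of $W$. By Lemma 4 the strategy is admissible, with payoff $E[v\cdot Y_T]=V_*$.

**Optimality.** Let $X$ be any admissible continuous semimartingale. Since $M\Lambda=I$, the pricing rule in (4) gives $dY=M\,dP+d[M,P]$. Integration by parts now yields a matrix analogue of Roch's identity [Ro, Proposition 2.2]:
$$\begin{aligned}\Pi_t+\tfrac12e_t^\top M_te_t={}&\tfrac12e_0^\top M_0e_0+\tfrac12\int_0^t\operatorname{tr}(a\Lambda)\,ds-\tfrac12\sum_{i,j}\int_0^t\Lambda^{ij}\,d[X^i,X^j]\\&+\tfrac12\int_0^te^\top(dM)\,e-\int_0^te\cdot dZ.\end{aligned}$$
The second line is a local martingale. By admissibility it is bounded below by an integrable random variable, so it is a supermartingale. By Fatou's lemma the payoff is at most
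$$\tfrac12\operatorname{tr}(\Sigma_0M_0)+\tfrac12V_*=\tfrac12\operatorname{tr}G_0+\tfrac12V_*=V_*.$$
This proves (a).

### Part (b)

Put $\bar a_t=(T-t)^{-1}E[\int_t^Ta\,ds\mid\mathcal G_t]$ and $S_t=M_t\Sigma_tM_t/(T-t)$. We claim that
$$S_t\le\bar a_t,\qquad \log\det S_t\ge\frac1{T-t}\int_t^TE[\log\det a_s\mid\mathcal G_t]\,ds. \tag{15}$$

For the first inequality, observe that
$$\begin{pmatrix}\Sigma_t&G_t\\G_t^\top&(T-t)\bar a_t\end{pmatrix}\ge E\left[\int_t^T\begin{pmatrix}K\\\sigma\end{pmatrix}\begin{pmatrix}K\\\sigma\end{pmatrix}^{\!\top}ds\,\middle|\,\mathcal G_t\right]\ge0.$$
Take the Schur complement and use $G=\Sigma M$.

For the second, apply concavity of $\log\det$ to $\Sigma_t\ge\int_t^T\Lambda a\Lambda\,ds$. Then condition on $\mathcal G_t$ and use $E[\log\det M_s\mid\mathcal G_t]\le\log\det M_t$.

Let $\chi_t=|\bar a_t||a_t^{-1}|$. By (15), $S_t\le\chi_ta_t$. Multiplying by $\Lambda_t$ on both sides gives
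$$-\dot\Sigma_t\ge\frac{\Sigma_t}{(T-t)\chi_t}.$$
The hypothesis of (b) gives $\sup_tE\sqrt{\chi_t}<\infty$. For any event $F$, Hölder's inequality gives
$$\mathbb P(F)^3\le E[\mathbf 1_F/\chi_t]\,(E\sqrt{\chi_t})^2.$$
So $\int_0^Tdt/((T-t)\chi_t)$ has infinite expectation on every non-null event, and is therefore infinite almost surely. Hence $\Sigma_T=0$ and $P_T=v$.

The second inequality in (15), together with $E\log\det M_t\le\log\det M_0$, gives
$$E\int_0^t|\theta|^2ds=\log\det\Sigma_0-E\log\det\Sigma_t\le n\log\frac T{T-t}+C.$$
Integrable variation follows as in (14).

### Part (c)

We may assume that $\rho$ is bounded. Write $\rho_t=\rho(T-t)$. By (15), the eigenvalues of $a_t^{-1/2}S_ta_t^{-1/2}$ are at most $e^{C\rho_t}$, and their product is at least $e^{-C\rho_t}$. After increasing $C$, they all lie in $[e^{-C\rho_t},e^{C\rho_t}]$. Equivalently,
$$e^{-C\rho_t}\frac{\Sigma_t}{T-t}\le\Lambda_ta_t\Lambda_t\le e^{C\rho_t}\frac{\Sigma_t}{T-t}. \tag{16}$$

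For each $x\ne0$, the derivative of $\log\big(x^\top\Sigma_tx/(T-t)\big)$ is therefore at most $C'\rho_t/(T-t)$ in absolute value. This bound is integrable. So $\Sigma_t/(T-t)$ lies between two positive constant multiples of $I$. By (16), the same holds for $\Lambda^2$, and hence for $M$. Thus $M$ extends to a bounded, uniformly positive definite martingale on $[0,T]$.

Let $M'$ be any competitor in (3). Since $\int_0^Tc\,dt=\Sigma_0$, we have $E\int_0^T\operatorname{tr}(M'c)\,dt=\operatorname{tr}(M_0'\Sigma_0)$. Moreover,
$$\operatorname{tr}(\sigma K)\le\tfrac12\operatorname{tr}(M'c)+\tfrac12\operatorname{tr}\big(a(M')^{-1}\big),$$
with equality for $M'=M$. So $M$ minimizes (3), and MDC holds.

### Part (d)

Let $t_k=T(1-2^{-k})$. Put $\xi_0=1$ and $\xi_k=1+\mathbf 1_{\{W_{t_k}>W_{t_{k-1}}\}}$ for $k\ge1$. Let $a=\xi_k$ on $(t_k,t_{k+1}]$.

Suppose that MDC holds. By [ENV, §3], its minimizer is a martingale $M$ with $M_T>0$ and $\int_0^TaM^{-2}ds=\Sigma_0$. The variables
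$$U_k=\frac{M_{t_k}^2}{T-t_k}\int_{t_k}^T\frac{a_s}{M_s^2}\,ds-\frac{\xi_k}2$$
are then $\mathcal G_{t_k}$-measurable. Since $M_s\to M_T\in(0,\infty)$,
$$U_k-\sum_{i\ge1}2^{-i-1}\xi_{k+i}\to0\quad\text{a.s.}$$
But the sum is independent of $\mathcal G_{t_k}$, and its law is nondegenerate and does not depend on $k$. This is a contradiction. An equilibrium still exists in this example, by (a). ∎

## 8. Scope

Theorem 1 concerns absolutely continuous feedback strategies, and the equilibrium order flow is a weak solution of its equation. I do not prove that this solution is strong for non-Gaussian priors, as it is in the one-asset setting of [EMZ]. Uniqueness is proved only among inconspicuous equilibria. Theorem 2 shows that the Dini condition is unnecessary for existence with Gaussian priors. I do not know whether it can be removed for all priors.
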